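\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\stau{\widetilde{\tau}}
\def\ms{m_{\stau}}
\def\gravitino{\widetilde{G}}
\def\mg{m_{\gravitino}}
\def\Mpl{M_\mathrm{P}}
\def\GeV{\,\mathrm{GeV}}
\def\TeV{\,\mathrm{TeV}}
\def\eq{\mathrm{eq}}
\def\erfc{\mathop{\rm erfc}\nolimits}

\begin{document}

\begin{titlepage}
\begin{center}
{\large\bf A heavy stable gravitino without late-time entropy production}
\vskip 1cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 1cm
\begin{abstract}
We show that the Big-Bang Nucleosynthesis (BBN) constraints on a stable
gravitino with a long-lived stau, including those from catalysis, can be
evaded without producing entropy and without shortening the stau lifetime.
Thermal tau-leptons convert the staus into pairs of hidden particles which
are too heavy to appear in stau decays. We derive an analytic upper bound
on the remaining yield. For a 1~TeV stau it can be as low as
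$5\times10^{-21}$, eight orders of magnitude below the thermal value and
three below the $s$-wave unitarity limit for pair annihilation. The
collider test of supergravity is unaffected.
\end{abstract}
\end{titlepage}

\noindent{\it Introduction}

If a long-lived stau $\stau$ decays into a tau-lepton and a gravitino
$\gravitino$, its lifetime and decay kinematics determine the Planck scale.
This would be a direct test of supergravity (SUGRA)~\cite{BHRY}. The
measurement needs $\mg\gtrsim0.1\,\ms$. The lifetime,
\begin{equation}
 t_{\stau}\simeq\frac{48\pi\mg^2\Mpl^2}{\ms^5(1-r^2)^4}
 \simeq 6\times10^5\,\mathrm{sec}\;\frac{r^2}{(1-r^2)^4}
 \left(\frac{1\TeV}{\ms}\right)^3,\qquad r=\frac{\mg}{\ms},
 \label{eq:life}
\end{equation}
is then so long that relic staus survive into the BBN era. Their thermal
yield, $Y=n_{\stau}/s\simeq7\times10^{-13}(\ms/1\TeV)$~\cite{AHS}, is too
large in most of this region. Buchm\"uller, Hamaguchi, Ibe and
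Yanagida~\cite{BHIY} showed that dilution by late-time entropy production,
with a factor $\Delta\sim10^3$, removes most of the constraint from the
decay products.

The problem has since become harder. Negative staus catalyze the production
of $^6$Li and $^9$Be~\cite{Pospelov,HHKKY,PPS}. For long lifetimes this
requires $Y\lesssim2\times10^{-16}$ to $2\times10^{-15}$, depending on the
adopted abundances~\cite{PPS,PS}. The strict $^6$Li limit corresponds to
$\Delta\simeq(3\mbox{--}6)\times10^3\,(\ms/1\TeV)$~\cite{HHKKY}, and the
latest ATLAS search gives $\ms>615\GeV$~\cite{ATLAS}. On the other hand,
standard thermal leptogenesis tolerates at most
$\Delta\sim10^3$--$10^4$~\cite{HK}.

Two other remedies have been widely studied. The stau may decay early
through R-parity violation~\cite{BCHIY} or into light hidden
states~\cite{hiddendecay}, but then its lifetime no longer measures $\Mpl$.
Or its pair annihilation may be enhanced by Higgs couplings and
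resonances~\cite{RSW,PS}. A survey of the MSSM found yields down to
$2\times10^{-16}$ in this way~\cite{HKPR}, and unitarity restricts any
further gain~\cite{unitarity}. For $s$-wave annihilation and $\ms=1\TeV$,
one cannot go below $Y\simeq8\times10^{-18}$.%
\footnote{Unitarity gives $\sigma v\le4\pi/(\ms^2v)$ for opposite charges
and twice this for equal charges. The coefficient $\sigma_{\stau}$ in
Eq.~(\ref{eq:Y}) below is half the thermal average of their sum, so
$\sigma_{\stau}\le6\sqrt{\pi x}/\ms^2$ with $x=\ms/T$. Integrating
$d(1/Y)/dt\le s\sigma_{\stau}$ from $x=35$, where
$Y\ge Y_\eq\simeq4\times10^{-16}$, gives $1/Y\lesssim1.25\times10^{17}$.}

In this letter we go well below this limit, with $\Delta=1$, exact R-parity
and the lifetime (\ref{eq:life}) unchanged. The staus are removed by a
reaction $\stau^\mp\tau^\pm\to A\,B$, where the hidden particles $A$ and
$B$ are each lighter than the stau but together heavier. This is the inverse
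of a semi-annihilation. That such reactions can act without opening a decay
is known from the work of D'Eramo and Thaler on dark matter~\cite{DT}. The
depletion of a heavy dark matter component by a lighter one~\cite{BKPR}, or
by scattering on the plasma~\cite{cosc}, is also known. What is new here,
to our knowledge, is the use of such a reaction to solve the stau problem,
and a bound on the final yield which includes the staus regenerated by the
hidden relics.
\vspace{.6cm}

\noindent{\it Stau conversion in the thermal plasma}

We take the lightest ordinary superparticle to be a right-handed stau, and
add a secluded sector of a familiar type~\cite{PRV,IRW}. It has a
$U(1)_D$ gauge symmetry with coupling $g_D=\sqrt{4\pi\alpha_D}$, broken by a
pair of Higgs multiplets of charge $\pm1$. It also contains chiral
multiplets $\Phi,\bar\Phi$ of charge $\pm1$ with $W=m_B\Phi\bar\Phi$. These
are the only fields which are odd under an exact parity $P$. We denote the
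complex scalar of $\Phi$ by $A$ (R-even) and the Dirac fermion by $B$
(R-odd). With
\begin{equation}
 m=\min(m_A,m_B),\qquad Q=m_A+m_B-\ms ,
\end{equation}
we consider the region
\begin{equation}
 0<Q\le m/3,\qquad |m_A-m_B|\le0.1\,\ms,\qquad 300\GeV\le m\le1\TeV .
 \label{eq:region}
\end{equation}
It implies $0.45\,\ms<m\le0.6\,\ms$. For equal masses the first condition
is simply $0.5<m/\ms\le0.6$. The hidden photon $\gamma'$ and the lightest
hidden Higgs boson have masses of about $m/3$. A small kinetic mixing keeps
them in equilibrium with the plasma. For simplicity, all remaining new
particles except the gravitino have masses of at least $2\ms$.

The decays are fixed by the two parities. Both the stau and the gravitino
are R-odd and $P$-even. A state with these quantum numbers which contains
$B$ must contain an odd number of $B$'s and an odd number of $A$'s, unless
it contains another superparticle. Its energy is then at least
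$m_A+m_B>\ms$. Hence every stau decay contains a gravitino, and the
gravitino is absolutely stable for all $\mg<\ms$, even if it is heavier
than $B$. Modes with hidden particles in addition to $\tau\gravitino$ are
of higher order and are suppressed by the small mixing between the sectors.
Thus Eq.~(\ref{eq:life}) continues to hold.

The conversion is mediated by a small mass mixing of the bino $\lambda_1$
with the hidden gaugino $\lambda_2$,
\begin{equation}
 -{\cal L}=\sqrt2g'\,\stau\,\tau^c\lambda_1+\sqrt2g_D\,A^*\psi\lambda_2
 +\tfrac12{\cal M}_{ij}\lambda_i\lambda_j+\mathrm{h.c.},
\end{equation}
where $\psi$ is the Weyl fermion of $\Phi$ and ${\cal M}$ is real. Let $q$
be the total momentum and $\hat s=q^2$. The channel
$\stau^-\tau^+\to A\bar B$ uses the mass term of the gaugino propagator and
has spin sum $2p_\tau\!\cdot p_B$. The channel $\stau^-\tau^+\to A^*B$ uses
the momentum term and has spin sum
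$4(p_\tau\!\cdot q)(p_B\!\cdot q)-2\hat s\,p_\tau\!\cdot p_B$. In the
centre-of-mass frame their angular averages are $2E_\tau E_B$ and
$2\hat sE_\tau E_B$. Including both stau charges, the summed squared
amplitude is $4E_\tau E_B/\Lambda^2$, where
\begin{equation}
 \frac1{\Lambda^2}=4g'^2g_D^2\,{\cal M}_{12}^2\,
 \frac{(\hat s+{\cal M}_{11}{\cal M}_{22})^2
       +\hat s\,({\cal M}_{11}+{\cal M}_{22})^2}
      {(\hat s-{\cal M}_{11}^2)^2(\hat s-{\cal M}_{22}^2)^2}
 \label{eq:Lambda}
\end{equation}
to leading order in ${\cal M}_{12}$. For the reverse reaction
$AB\to\stau\tau$ we average over the $2\times4$ initial states and neglect
$m_\tau$:
\begin{equation}
 \sigma v=\frac18\,\frac{4E_\tau E_B}{\Lambda^2}\,
 \frac1{4E_AE_B}\,\frac{E_\tau}{4\pi\sqrt{\hat s}}
 =\frac{E_\tau^2}{32\pi\Lambda^2E_A\sqrt{\hat s}},\qquad
 E_\tau=\frac{\hat s-\ms^2}{2\sqrt{\hat s}} .
\end{equation}
We call its threshold value $\sigma_0$. For equal masses,
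$\sigma_0=(1-\ms^2/4m^2)^2/(64\pi\Lambda^2)$.

We work in the usual approximation for relic abundances. That is, we assume
Maxwell--Boltzmann statistics and kinetic equilibrium, and drop radiative
and ${\cal O}(T/m)$ corrections to the cross sections. Terms of order $T/Q$
must be kept. If the pair has kinetic energy $E$, then $E_\tau\propto Q+E$.
Using $\langle E\rangle=3T/2$ and $\langle E^2\rangle=15T^2/4$, the thermal
average is
\begin{equation}
 \sigma_c=\sigma_0F(T),\qquad F(T)=1+\frac{3T}{Q}+\frac{15T^2}{4Q^2}.
 \label{eq:F}
\end{equation}
The gaugino poles are suppressed by $e^{-0.8\ms/T}<e^{-30}$ at the
temperatures used below and can be ignored. Detailed balance now gives the
conversion rate per stau,
\begin{equation}
 \gamma=\sigma_c\,\frac{n_A^\eq n_B^\eq}{n_{\stau}^\eq}
 =4\sigma_c\left(\frac{m_Am_BT}{2\pi\ms}\right)^{3/2}e^{-Q/T}.
 \label{eq:gamma}
\end{equation}
The Boltzmann factor contains only $Q$. The conversion therefore stays fast
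long after stau pair annihilation has frozen out.

We use $z=m/T$ as the time variable. The number of relativistic degrees of
freedom obeys $g_*\le110$, so $H\le3.5\,T^2/\Mpl$ with
$\Mpl=2.435\times10^{18}\GeV$. With $F\ge1$, $dt\ge|dT|/(HT)$ and
$4\sqrt\pi/[3.5\,(2\pi)^{3/2}]>1/8$, the integrated rate satisfies
\begin{equation}
 K(z_1,z_2)\equiv\int_{z_1}^{z_2}\!\gamma\,dt\;\ge\;
 \frac{\sigma_0\Mpl}{8\sqrt Q}\left(\frac{m_Am_B}{\ms}\right)^{3/2}
 \left[\erfc\sqrt{\frac{z_1Q}{m}}-\erfc\sqrt{\frac{z_2Q}{m}}\,\right].
 \label{eq:K}
\end{equation}

A large $K$ alone is not sufficient. The reverse reaction is exothermic,
and relic $A$ and $B$ keep producing staus after $\gamma$ has switched off.
The hidden particles must therefore annihilate mainly in other ways. They
do so into hidden photons, with $\sigma v\simeq2\pi\alpha_D^2/m_A^2$ for
$AA^*$ and $\pi\alpha_D^2/m_B^2$ for $B\bar B$. Let $\sigma_a$ and
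$\sigma_b$ be half the corresponding thermal averages, as appropriate for
yields which count particles and antiparticles. We require
\begin{equation}
 \sigma_D\equiv\frac{2\sigma_a\sigma_b}{\sigma_a+\sigma_b}
 \ge\frac{2\times10^{-8}}{\mathrm{GeV}^2},\qquad
 \sigma_{\stau}\ge\frac{3\times10^{-4}}{\ms^2},\qquad
 \sigma_a,\sigma_b,\sigma_{\stau}\le\frac{10^{-7}}{\mathrm{GeV}^2},
 \label{eq:sigmas}
\end{equation}
where $\sigma_{\stau}$ is the analogous coefficient for staus. The upper
bounds are needed only around freeze-out. The conditions on the hidden
sector hold for $\alpha_D\simeq0.1\,(m/1\TeV)$. The lower bound on
$\sigma_{\stau}$ is supplied by the channels $\gamma\gamma$, $\gamma Z$ and
$ZZ$, which give $\pi\alpha^2/(\ms^2\cos^4\theta_W)$.%
\footnote{The hidden photon must not be too light, since an $A\bar B$ bound
state could not annihilate into hidden photons and would decay into a stau.
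The number of $s$-wave bound states is at most
$2\mu\alpha_D/m_{\gamma'}$, with $\mu$ the reduced mass~\cite{Bargmann}.
This is below $0.4$ here, so there are none. The remaining Sommerfeld
factor is at most about 2. It increases $K$ and essentially cancels in the
ratio $\sigma_c/\sigma_D$.}
\vspace{.6cm}

\noindent{\it BBN constraint without entropy production}

Let $a$ and $b$ be the yields of $A$ and $B$. Leaving out the stau decay,
the Boltzmann equations are
\begin{align}
 \dot Y&=-s\sigma_{\stau}(Y^2-Y_\eq^2)-\gamma Y+s\sigma_c\,ab,
 \label{eq:Y}\\
 \dot a&=-s\sigma_a(a^2-a_\eq^2)+\gamma Y-s\sigma_c\,ab-C,\\
 \dot b&=-s\sigma_b(b^2-b_\eq^2)+\gamma Y-s\sigma_c\,ab+C,
\end{align}
where $C$ describes $AA\leftrightarrow BB$ and will drop out.%
\footnote{We omit the crossed reactions $\stau A\leftrightarrow\tau B$ and
$\stau B\leftrightarrow\tau A$. They conserve $a+b$, and in the forward
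direction they only remove staus, which preserves the inequalities below.
The backward direction is endothermic by at least $2m-Q\ge5m/3$. For
$z\ge24$ it carries a factor $e^{-40}$ or smaller, and adds less than one
percent to the regeneration term kept in Eq.~(\ref{eq:II}).}
We define $w=(a+b)/2$ and $Z=Y+w$, which is conserved by the conversion.
The Cauchy--Schwarz inequality gives
$(\sigma_aa^2+\sigma_bb^2)/2\ge\sigma_Dw^2$. Together with $ab\le w^2$, this
leads to
\begin{align}
 \dot Z&\le-s\sigma_{\stau}Y^2-s\sigma_Dw^2+S,\label{eq:Zdot}\\
 \dot Y&\le-\gamma Y+\epsilon\,s\sigma_Dw^2+S_Y\qquad(z\ge24).
 \label{eq:Ydot}
\end{align}
Here $S_Y=s\sigma_{\stau}Y_\eq^2$ and
$S=S_Y+s(\sigma_aa_\eq^2+\sigma_bb_\eq^2)/2$ describe thermal pair
production, and
\begin{equation}
 \epsilon\equiv\max_{z\ge24}\frac{\sigma_c}{\sigma_D}
 \le\frac{\sigma_0\,F(m/24)}{2\times10^{-8}\GeV^{-2}} .
 \label{eq:eps}
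\end{equation}
We write $J(z)$ and $J_Y(z)$ for the time integrals of $S$ and $S_Y$ from
$z$ to infinity.

We need one elementary fact. Suppose that $\dot u\le-ku^2+S$ wherever
$u>0$, with $k>0$ and $S\ge0$. Then
\begin{equation}
 u(t)\le U(t)\equiv\Big[\int_{t_1}^tk\,dt'\Big]^{-1}+\int_{t_1}^tS\,dt' ,
 \label{eq:comp}
\end{equation}
whatever the value of $u(t_1)$. Indeed, $U$ is positive, starts at
infinity and obeys $\dot U\ge-kU^2+S$, so $u$ cannot cross it.

Three bounds follow for $z_1<z_2$. First,
$\sigma_{\stau}Y^2+\sigma_Dw^2\ge\sigma_*Z^2$ with
$1/\sigma_*=1/\sigma_{\stau}+1/\sigma_D$. Taking $u=Z$ gives
\begin{equation}
 Z(z_2)\le J(z_1)+\Big[\int_{z_1}^{z_2}s\sigma_*\,dt\Big]^{-1}.
 \label{eq:I}
\end{equation}
Second, Eq.~(\ref{eq:Zdot}) and $Z\ge0$ imply
$\int_{z_1}^\infty s\sigma_Dw^2dt\le Z(z_1)+J(z_1)$. Integrating the linear
inequality (\ref{eq:Ydot}) and using $Y\le Z$, we find for $z_1\ge24$
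\begin{equation}
 Y(z_2)\le\left(e^{-K(z_1,z_2)}+\epsilon\right)
 \big[Z(z_1)+J(z_1)\big]+J_Y(z_1).
 \label{eq:II}
\end{equation}
The term proportional to $\epsilon$ covers all staus regenerated after
$z_1$, however late. Third, if $Y\le\bar Y$ between $z_1$ and $z_2$, then
$w\ge Z-\bar Y$. Taking $u=Z-\bar Y$ gives
\begin{equation}
 Z(z_2)\le\bar Y+J(z_1)+\Big[\int_{z_1}^{z_2}s\sigma_D\,dt\Big]^{-1}.
 \label{eq:III}
\end{equation}

The integrals are easily bounded. For $z\le30$ we have $T\ge10\GeV$ and
$g_*\ge80$. Since $s\,dt=1.325\sqrt{g_*}\,\Mpl\,m\,dz/z^2$,
\begin{equation}
 \int_{z_1}^{z_2}s\,dt\ge2.88\times10^{19}\GeV\times
 m\left(\frac1{z_1}-\frac1{z_2}\right).
 \label{eq:sdt}
\end{equation}
The equilibrium yields satisfy $2a_\eq,\,b_\eq\le y(z)$, where
\begin{equation}
 y(z)=\frac{45}{\pi^4g_*}\,z^2K_2(z)\simeq
 \frac{0.58}{g_*}\,z^{3/2}e^{-z}\left(1+\frac{15}{8z}\right)
\end{equation}
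and $K_2$ is the modified Bessel function. Thus
$S-S_Y\le\frac58\times10^{-7}\GeV^{-2}\,s\,y^2$. For $m\le1\TeV$ and
$23\le z\le30$ this integrates to
\begin{equation}
 J(z)\le6\times10^{10}\,z\,e^{-2z}.
 \label{eq:J}
\end{equation}
The stau contribution is negligible because $\ms/T\ge5z/3$. The same
integral gives $J_Y(24)<10^{-22}$ and $J_Y(30)<10^{-30}$.

We now define
\begin{equation}
 K=\min\{K(24,28),\,K(30,\infty)\},
\end{equation}
assume $\epsilon+e^{-K}\le10^{-5}$, and apply the bounds in turn.
Eqs.~(\ref{eq:region}) and (\ref{eq:sigmas}) give
$1/\sigma_*\le1.71\times10^4\,m^2$. Eq.~(\ref{eq:I}) on the interval
$[23,24]$ therefore yields
\begin{equation}
 Z(24)+J(24)\le1.46\times10^{-8}+3.3\times10^{-10}+2.1\times10^{-9}
 <1.8\times10^{-8}.
\end{equation}
Eq.~(\ref{eq:II}) with $z_1=24$ then shows that $Y<2\times10^{-13}$ for
all $z\ge28$. With this value of $\bar Y$, Eq.~(\ref{eq:III}) on $[28,30]$
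gives
\begin{equation}
 Z(30)+J(30)\le(0.20+0.81+2.44+0.02)\times10^{-12}<3.5\times10^{-12}.
\end{equation}
Finally we use Eq.~(\ref{eq:II}) with $z_1=30$ and drop $J_Y(30)$. The
integral $K(30,\infty)$ is saturated long before BBN, provided that
$Q\gg1$~MeV. The stau yield relevant for BBN thus obeys
\begin{equation}
 \boxed{\;Y\;\le\;3.5\times10^{-12}\,\big(\epsilon+e^{-K}\big)\;}
 \label{eq:main}
\end{equation}
with $\epsilon$ and $K$ bounded by Eqs.~(\ref{eq:eps}) and (\ref{eq:K}).
This is our main result. It does not depend on the gravitino mass or on
the size of the initial abundances.

\begin{table}[t]
\begin{center}\small
\begin{tabular}{l|ccc}
 $m_A=m_B$ [GeV] & 520 & 550 & 600\\ \hline
 lower bound on $K/\sigma_0$ [GeV$^2$]
  & $3.5\times10^{18}$ & $1.5\times10^{17}$ & $1.1\times10^{15}$\\
 upper bound on $F(m/24)$ & 3.8 & 1.9 & 1.5\\ \hline
 $Y<10^{-17}$ for $\sigma_0$ [GeV$^{-2}$] from
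  & $4\times10^{-18}$ & $1\times10^{-16}$ & $1.3\times10^{-14}$\\
 \hfill to
  & $1\times10^{-14}$ & $2\times10^{-14}$ & $2.6\times10^{-14}$\\ \hline
 example: $\sigma_0$ [GeV$^{-2}$]
  & $7\times10^{-18}$ & $1.4\times10^{-16}$ & $1.4\times10^{-14}$\\
 \hfill $\Lambda$ [GeV]
  & $2.0\times10^{6}$ & $1.0\times10^{6}$ & $1.8\times10^{5}$\\
 \hfill upper bound on $Y$
  & $5\times10^{-21}$ & $5\times10^{-20}$ & $5\times10^{-18}$
\end{tabular}
\end{center}
\caption{The bound (\ref{eq:main}) for $\ms=1\TeV$, evaluated from
Eqs.~(\ref{eq:F}), (\ref{eq:K}) and (\ref{eq:eps}). The ranges of
$\sigma_0$ follow from $K\ge14$ and $\epsilon\le2\times10^{-6}$. They are
sufficient conditions, and we do not claim that they are necessary.}
\label{tab:Y}
\end{table}

Table~\ref{tab:Y} evaluates the bound. In the first two columns,
$Y<10^{-17}$ holds over two to three orders of magnitude in $\sigma_0$, so
the coupling need not be tuned. By Eq.~(\ref{eq:Lambda}), the second
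example corresponds to ${\cal M}_{12}\simeq4\GeV$ for
${\cal M}_{11}=2\TeV$ and ${\cal M}_{22}=3\TeV$. At fixed mass ratios the
bounds scale as $K\propto\sigma_0\ms$ and $\epsilon\propto\sigma_0$. The
lower end of each range therefore scales as $1/\ms$, and the upper end is
unchanged. All three ranges remain open for $615\GeV\le\ms\le1.6\TeV$.

We can now compare with the published BBN limits. A yield below $10^{-17}$
is at least twenty times smaller than the strict catalysis limit
$2\times10^{-16}$~\cite{PPS,PS}. For lifetimes up to $10^{12}$~sec, the
limits on electromagnetic and hadronic energy release are at their
strongest about $E_\mathrm{vis}Y\lesssim10^{-14}\GeV$~\cite{KKM} (see
Ref.~\cite{BFHS} for a recent update). Since $E_\mathrm{vis}\lesssim\ms/2$,
this is met for $Y<10^{-17}$, without using the small hadronic branching
ratio or the energy lost to neutrinos. The first two examples have
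$E_\mathrm{vis}Y<3\times10^{-18}\GeV$ and $3\times10^{-17}\GeV$, and would
survive even if all these limits became a hundred times stronger. By
Eq.~(\ref{eq:life}), this range of lifetimes covers every gravitino mass up
to about $0.98\,\ms$.

Standard estimates indicate that the hidden sector is itself harmless. For
$\mg\ge0.1\,\ms$ both $A$ and $B$ are stable. Otherwise the heavier one may
decay invisibly into the lighter one and a gravitino. They freeze out at
$z_f\simeq27$ with
$\rho/s\simeq2z_f/(2.9\times10^{19}\GeV\,\sigma_D)\lesssim10^{-10}\GeV$,
which is at most about a fifth of the dark matter. For a kinetic mixing
$\chi\sim10^{-5}$ and $m_{\gamma'}\simeq180\GeV$, the hidden photon has a
width of order $\alpha\chi^2m_{\gamma'}\sim10^{-10}\GeV$. This is far above
$H\sim10^{-15}\GeV$, so it decays in equilibrium and produces no entropy.
The cross section of $A$ and $B$ on protons is about
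$16\pi\alpha\alpha_D\chi^2m_p^2/m_{\gamma'}^4\lesssim10^{-48}\,\mathrm{cm}^2$,
below the direct detection limit~\cite{LZ}. The rest of the dark matter can
consist of thermally produced gravitinos. Their abundance still bounds the
reheating temperature, a question which we have not addressed.

The first example in Table~\ref{tab:Y} reduces the stau abundance by more
than $10^8$, compared with the factor $10^3$ of Ref.~\cite{BHIY} and the
maximal dilution $10^3$--$10^4$ allowed by thermal leptogenesis. It also
lies more than a factor $10^3$ below what any $s$-wave pair annihilation
can achieve. The price is a hidden scalar and fermion whose masses add up
to at most about 20\% more than the stau mass. In return, the baryon
asymmetry is not diluted, the gravitino stays stable, and BBN no longer
restricts the gravitino masses relevant for the test of SUGRA.

\end{document}
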